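\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[Two commuting transformations but not one]{A triple correlation which comes from two commuting transformations but not from one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a sequence $\int f\cdot T^ng\cdot S^nh\,d\mu$, with $T$ and $S$ commuting, which is not a triple correlation of powers of a single transformation, nor a uniform limit of linear combinations of such correlations. This answers a question of Frantzikinakis in the negative.
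\end{abstract}

\maketitle

\section{Triple correlation sequences}

\subsection{Commuting transformations and powers of one transformation}

By a \emph{transformation} we mean an invertible measure-preserving map $T$ of a probability space $(X,\mu)$, and we write $Tf$ for $f\circ T$. Functions are complex-valued, and are called \emph{$1$-bounded} if their modulus is at most $1$. The unit circle is denoted by $\UU$, and $e(t):=e^{2\pi it}$.

\begin{defi}
The class $\cC_{T,S}$ consists of all sequences
\[
a(n)=\int f\cdot T^ng\cdot S^nh\,d\mu\qquad(n\ge1),
\]
where $T$ and $S$ are commuting transformations of some probability space and $f,g,h\in L^\infty(\mu)$. The class $\cC_T$ consists of all sequences
\begin{equation}\label{eq:single}
b(n)=\int f\cdot R^{kn}g\cdot R^{ln}h\,d\nu\qquad(n\ge1),
\end{equation}
where $R$ is a transformation of some probability space, $k,l\in\ZZ$ and $f,g,h\in L^\infty(\nu)$.
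\end{defi}

We call \emph{type} a pair $(k,l)$ of coprime integers with $0<k<l$. Every sequence in $\cC_T$ has a representation \eqref{eq:single} in which $(k,l)$ is a type. Indeed, if $0,k,l$ are distinct, we subtract the smallest from all three, reorder them, and replace $R$ by one of its powers. If they are not distinct, only two functions are really involved, and we can use the type $(1,2)$ with $h=1$.

\subsection{Comparing the two classes}

Clearly $\cC_T\subset\cC_{T,S}$. Frantzikinakis \cite{Fr15} proved that the two classes cannot be told apart by averaging over long intervals: their linear spans have the same closure for the seminorm
\[
\limsup_{N-M\to\infty}\Bigl(\frac1{N-M}\sum_{M\le n<N}|a(n)|^2\Bigr)^{1/2}.
\]
In his list of open problems \cite{Fr16} he raises the question of the exact equality $\cC_{T,S}=\cC_T$. Our purpose is to show that it fails, and that it cannot be restored by allowing linear combinations and uniformly small errors.

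\begin{theorem}\label{main}
There exist commuting transformations $T$ and $S$ of a standard probability space $(X,\mu)$, and a measurable function $\varphi\colon X\to\UU$, such that the sequence
\[
a(n):=\int\varphi^{-2}\cdot T^n\varphi\cdot S^n\varphi\,d\mu
\]
satisfies
\[
\limsup_{n\to\infty}|a(n)-b(n)|\ge1
\]
for every finite linear combination $b$ of sequences in $\cC_T$.
\end{theorem}

No bound is imposed on the functions or on the coefficients which define $b$. The constant $1$ is optimal, as the choice $b=0$ shows.

\section{A triple correlation which does not come from one transformation}

For each type we first build a finite pattern which two commuting shifts reproduce exactly, while the powers of one shift reproduce it only with some loss. We then show that the loss becomes total when the pattern is repeated many times. Finally we place the repetitions in the successive digits of $n$.

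\subsection{A relation in the plane and a relation on the line}

Fix a type $(k,l)$ and a prime $p>l$; in particular $p$ is odd. Set
\[
d:=l-k,\qquad D:=kld,\qquad q:=p^l,\qquad P:=pq,
\]
and
\[
\Lambda:=\{1,p,p^2,\ldots,p^l\}\cup\{2q\}.
\]
The integer $D$ is invertible modulo $P$, and the elements of $\Lambda$ are distinct modulo $P$. We put $\varepsilon(2q):=1$, and $\varepsilon(\lambda):=0$ for the other $\lambda\in\Lambda$.

The first lemma rests on the same use of the Frobenius map as Ledrappier's three-dot example \cite{Le78}.

\begin{lemma}\label{plane}
There is a map $F\colon\ZZ^2\to\FF_p$ such that, whenever $\lambda\in\Lambda$ and $n\equiv D\lambda\pmod P$,
\[
F(i+n,j)+F(i,j+n)-2F(i,j)=\varepsilon(\lambda)\qquad\text{for all }(i,j)\in\ZZ^2.
\]
\end{lemma}

\begin{proof}
We work in the ring $\FF_p[s]/(s^{2q+1})$, where $(1\pm s)^P=1\pm s^P=1$. Let $D'$ be an inverse of $D$ modulo $P$, and let $F(i,j)$ be the coefficient of $s^{2q}$ in
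\[
\tfrac12(1+s)^{D'i}(1-s)^{D'j}.
\]
The left-hand side in the statement is the coefficient of $s^{2q}$ in the product of this element by $(1+s)^\lambda+(1-s)^\lambda-2$. The latter factor is $0$ when $\lambda$ is a power of $p$, and it is $2s^{2q}$ when $\lambda=2q$.
\end{proof}

On the line, in contrast, the step $2q$ is tied to the other steps.

\begin{lemma}\label{line}
There is a finitely supported map $c\colon\ZZ\times\Lambda\to\ZZ$ such that
\begin{equation}\label{eq:balance}
\sum_{(j,\lambda):\ j+r\lambda=N}c(j,\lambda)=0\qquad\text{for all }N\in\ZZ\text{ and }r\in\{0,\ldots,l\},
\end{equation}
whereas
\begin{equation}\label{eq:unbalance}
\sum_{j,\lambda}c(j,\lambda)\,\varepsilon(\lambda)\not\equiv0\pmod p.
\end{equation}
\end{lemma}

\begin{proof}
In the field $\mathbb{Q}(t)$, Lagrange interpolation at the $l+1$ nodes $t^{p^i}$ gives, for $0\le r\le l$,
\[
t^{2qr}=\sum_{i=0}^lL_i(t)\,t^{p^ir},\qquad
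L_i(t):=\prod_{\substack{0\le i'\le l\\ i'\ne i}}\frac{t^{2q}-t^{p^{i'}}}{t^{p^i}-t^{p^{i'}}}.
\]
Consider one factor of this product, and let $v:=\min(i,i')$. Its numerator and denominator are both divisible by $t^{p^v}-1$ in $\ZZ[t]$. After this division, the denominator takes at $t=1$ the value $(p^i-p^{i'})/p^v$, which is prime to $p$. Clearing denominators, we obtain polynomials $C_\lambda\in\ZZ[t]$ with
\[
\sum_{\lambda\in\Lambda}C_\lambda(t)\,t^{r\lambda}=0\quad(0\le r\le l),\qquad C_{2q}(1)\not\equiv0\pmod p.
\]
Take for $c(j,\lambda)$ the coefficient of $t^j$ in $C_\lambda$.
\end{proof}

\subsection{The game attached to a type}

\begin{defi}
A \emph{game} is a nonempty finite set $\Omega$, together with three maps $x,y,z$ defined on $\Omega$ and a function $\Phi\colon\Omega\to\UU$. The game \emph{splits} if $\Phi=f(x)g(y)h(z)$ for some $\UU$-valued functions $f,g,h$. It is \emph{pairwise connected} if, for each choice of two of the three maps, any two points of $\Omega$ are joined by a chain in which consecutive points agree under at least one of the two chosen maps.
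\end{defi}

\begin{prop}\label{game}
There is a finite set $\Omega$ of pairs $(x,n)\in\ZZ^2$, each satisfying $n\ge1$ and $n\equiv D\lambda\pmod P$ for some $\lambda\in\Lambda$, such that the game given by
\[
x,\qquad y:=x+kn,\qquad z:=x+ln,\qquad\Phi(x,n):=e(\varepsilon(\lambda)/p)
\]
is pairwise connected and does not split.
\end{prop}

\begin{proof}
We only use pairs of the form $(x,n)=(klu,\ dv-lu)$ with $(u,v)\in\ZZ^2$, and we take $(u,v)$ as coordinates. Setting $w:=v-u$, we have
\[
x=klu,\qquad y=kdv,\qquad z=ldw,
\]
so connectedness can be checked with $u,v,w$ in place of $x,y,z$. Moreover,
\begin{equation}\label{eq:n}
n=dv-lu=dw-ku=lw-kv.
\end{equation}
Let $E\subset(\ZZ/P\ZZ)^2$ be the set of those $(u,v)$ for which $n\in D\Lambda$ modulo $P$.

The set $E$ is pairwise connected for the maps $u,v,w$ taken modulo $P$. Indeed, all the coefficients in \eqref{eq:n} are invertible modulo $P$. Starting from any point of $E$, we can move with $u$ fixed to a point where $n=D$, and then with $v$ fixed to a point where $n=Dp$. This adds to $u$ the invertible element $-D(p-1)/l$. By iteration we reach every value of $u$, hence every point of $E$. The pairs $(u,w)$ and $(v,w)$ are treated in the same way.

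The point $(u,v)=(dj,\ l(j+k\lambda))$ corresponds to $(x,n)=(Dj,D\lambda)$. Choose a finite set $\Omega_0\subset\ZZ^2$ on which $n\ge1$, whose image modulo $P$ is $E$, and which contains this point for every $(j,\lambda)$ in the support of $c$. For a large integer $L$, let $\Omega$ be the union of the boxes
\[
\omega+P\bigl(\{-L,\ldots,0\}\times\{0,\ldots,L\}\bigr),\qquad\omega\in\Omega_0.
\]
We still have $n\ge1$ on $\Omega$. Each box is pairwise connected, since the level sets of $u,v,w$ are its columns, rows and diagonals. If $L$ is large enough, then whenever one of the maps $u,v,w$ takes congruent values modulo $P$ at two points of $\Omega_0$, it takes a common value on their two boxes. Pairwise connectedness therefore passes from $E$ to $\Omega$.

Finally, consider the product
\[
\prod_{j,\lambda}\Phi(Dj,D\lambda)^{c(j,\lambda)}.
\]
If the game were to split, this product would be $1$, by \eqref{eq:balance} with $r=0,k,l$. This is excluded by \eqref{eq:unbalance}.
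\end{proof}

\subsection{Repeating a game}

Given a game, we equip $\Omega^m$ with the uniform probability, let $x,y,z$ act coordinatewise, and set $\Phi^{\otimes m}(\omega):=\prod_i\Phi(\omega_i)$. Define
\[
\beta_m:=\max\bigl|\EE[\Phi^{\otimes m}f(x)g(y)h(z)]\bigr|,
\]
the maximum being over all $1$-bounded functions $f,g,h$ of $m$ variables.

\begin{prop}\label{repeat}
If the game is pairwise connected and does not split, then $\beta_m\to0$ as $m\to\infty$.
\end{prop}

This statement belongs to the inverse theory of three-wise correlations developed by Bhangale, Khot, Liu and Minzer \cite{BKLM}, from whom we take the use of paths and of swaps. As no rate is needed, a short direct proof can be given. It requires three lemmas.

Let $\Sigma:=x(\Omega)$, let $\pi$ be the law of $x$, and let $\cH:=L^2(\Sigma,\pi)$. We denote by $\cD_m$ the convex hull of the functions on $\Sigma^m$ of the form
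\[
\EE[\Phi^{\otimes m}g(y)h(z)\mid x],\qquad g,h\text{ $1$-bounded}.
\]
Its elements are $1$-bounded. If we fix all but $r$ variables of an element of $\cD_m$, we get an element of $\cD_r$. To see this, condition on the points $\omega_i$ at the fixed coordinates, and absorb the factors $\Phi(\omega_i)$ into $g$.

\begin{lemma}\label{product}
There is $\gamma<1$ such that $|\langle G,\phi_1\otimes\cdots\otimes\phi_r\rangle|\le\gamma^r$ for all $r\ge1$, all $G\in\cD_r$ and all unit vectors $\phi_1,\ldots,\phi_r\in\cH$.
\end{lemma}

\begin{proof}
For $\phi\in\cH$, let $\kappa(\phi)$ be the norm of the bilinear form
\[
(g,h)\longmapsto\EE[\Phi\,\overline{\phi(x)}g(y)h(z)]
\]
with respect to the $L^2$ norms of $g(y)$ and $h(z)$. Norms of bilinear forms on Hilbert spaces are multiplicative under tensor products, so the inner product to be estimated has modulus at most $\prod_i\kappa(\phi_i)$. We may also fix the variables in a set $J$, apply this bound to the others, and then integrate. This gives the bound $\prod_{i\in J}\|\phi_i\|_1\prod_{i\notin J}\kappa(\phi_i)$. The required inequality thus holds with
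\[
\gamma:=\max_{\|\phi\|_2=1}\min\bigl(\|\phi\|_1,\kappa(\phi)\bigr).
\]

Suppose that $\gamma\ge1$, and let $\phi$ attain the maximum. Since $\|\phi\|_1\ge\|\phi\|_2=1$, we have $|\phi|=1$. There are also $g,h$ of $L^2$ norm $1$ with
\[
1\le\bigl|\EE[\Phi\,\overline{\phi(x)}g(y)h(z)]\bigr|\le\EE|g(y)h(z)|\le1.
\]
Equality in the last step forces $|g(y)|=|h(z)|$ on $\Omega$, and then $|g|=|h|=1$ by connectedness. Equality in the middle step forces $\Phi\,\overline{\phi(x)}g(y)h(z)$ to be constant. Hence the game splits, a contradiction.
\end{proof}

On $\cH^{\otimes N}\otimes\cH^{\otimes N}$, let $W_i$ be the operator which exchanges the $i$-th variable of the first factor with the $i$-th variable of the second. The $W_i$ are commuting self-adjoint involutions. We set
\[
W_I:=\prod_{i\in I}W_i,\qquad\Pi:=\prod_{i=1}^N\frac{1+W_i}2.
\]

\begin{lemma}\label{swap}
For each $\eta>0$ there is $\eta'>0$ with the following property. Let $N_0$ be given, let $m$ be large enough in terms of $\eta$ and $N_0$, and let $f,g,h$ be $1$-bounded functions with $|\EE[\Phi^{\otimes m}f(x)g(y)h(z)]|\ge\eta$. Then there are $N\ge N_0$ and two functions $f',f''$ on $\Sigma^N$, each obtained by fixing $m-N$ variables of $f$, such that
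\[
\|\Pi(f'\otimes f'')\|_2\ge\eta'.
\]
\end{lemma}

\begin{proof}
We start with a general inequality. Let $\Theta$ be a finite probability space with no null point, let $\Psi\colon\Theta\to\UU$, and let $\xi,\zeta$ be two maps on $\Theta$. For $s\ge1$, form a random path $(\theta_1,\ldots,\theta_{2s})$ by drawing $\theta_1$ from $\Theta$, and then resampling alternately given $\zeta$ and given $\xi$, beginning with $\zeta$. The paths of positive probability form a new probability space, on which we put
\[
\Psi':=\prod_{j=1}^s\Psi(\theta_{2j-1})\overline{\Psi(\theta_{2j})}.
\]
For $1$-bounded functions $U,V$ of $m$ variables, and with $m$ independent paths on the right-hand side, we have
\begin{equation}\label{eq:path}
\bigl|\EE[\Psi^{\otimes m}U(\xi)V(\zeta)]\bigr|^{2s}\le
\EE\bigl[(\Psi')^{\otimes m}\,U(\xi(\theta_1))\,\overline{U(\xi(\theta_{2s}))}\bigr].
\end{equation}
Indeed, if $AU:=\EE[\Psi^{\otimes m}U(\xi)\mid\zeta]$, the left-hand side is at most $\langle A^*AU,U\rangle^s$. As $\|U\|_2\le1$, this is at most $\langle(A^*A)^sU,U\rangle$, which is the right-hand side.

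We apply \eqref{eq:path} three times. First take $\Theta=\Omega$, $\Psi=\Phi$, $\xi=(x,y)$, $\zeta=z$ and $s=1$. We get the space $\Theta_1$ of pairs $(\omega,\omega')$ with $z(\omega)=z(\omega')$, the function $\Psi_1=\Phi(\omega)\overline{\Phi(\omega')}$, and the inequality
\[
\EE\bigl[\Psi_1^{\otimes m}f(x)\overline{f(x')}\,g(y)\overline{g(y')}\bigr]\ge\eta^2,
\]
where primes refer to $\omega'$. Call $a,b\in\Sigma$ \emph{neighbours} if $(a,b)$ is a value of $(x,x')$ on $\Theta_1$. Each element is its own neighbour, and the neighbour graph is connected because the game is connected for $(x,z)$.

Next take $\Theta=\Theta_1$, $\xi=(x,x')$, $\zeta=(y,y')$ and $s=|\Omega|$. This yields $(\Theta_2,\Psi_2)$. We attach to each path the label $(x_1,x_2,x_3,x_4):=(\xi(\theta_1),\xi(\theta_{2s}))\in\Sigma^4$. Then
\begin{equation}\label{eq:four}
\EE\bigl[\Psi_2^{\otimes m}f(x_1)\overline{f(x_2)}\,\overline{f(x_3)}f(x_4)\bigr]\ge\eta^{4s}.
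\end{equation}
Say that a label is \emph{available} in $\Theta_2$ if it is carried by a point at which $\Psi_2=1$. Constant paths show that $(a,b,a,b)$ is available whenever $a$ and $b$ are neighbours. Paths made of diagonal pairs $(\omega,\omega)$ show that $(a,a,b,b)$ is available for all $a,b$, because the game is connected for $(x,y)$.

Lastly take $\Theta=\Theta_2$, $\xi=(x_1,x_3)$, $\zeta=(x_2,x_4)$ and the same $s$. We get $(\Theta_3,\Psi_3)$, with labels and availability defined as before, and the analogue of \eqref{eq:four} holds with the lower bound $2\eta':=\eta^{8s^2}$. In $\Theta_3$, both $(a,b,a,b)$ and $(a,a,b,b)$ are available for \emph{all} $a,b\in\Sigma$. For the first label, use the constant path at a point witnessing that $(a,a,b,b)$ is available in $\Theta_2$. For the second, choose successive neighbours $a=a_0,a_1,\ldots,a_s=b$, and take for $\theta_{2j-1}$ and $\theta_{2j}$ witnesses of the labels $(a_{j-1},a_j,a_{j-1},a_j)$ and $(a_j,a_j,a_j,a_j)$.

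Define a probability $\sigma$ on $\Theta_3$ as follows: draw $a,b$ independently from $\pi$, and choose with equal probabilities a fixed witness of $(a,a,b,b)$ or of $(a,b,a,b)$. The law of $\Theta_3$ can be written $\delta\sigma+(1-\delta)\sigma'$, where $\sigma'$ is a probability and $\delta>0$ depends only on the game. Thus a point of $\Theta_3^m$ can be drawn by putting each coordinate in a set $J$ independently with probability $\delta$, and then using $\sigma$ on $J$ and $\sigma'$ elsewhere.

For large $m$, the probability that $|J|<N_0$ is less than $\eta'$. We can therefore fix $J$, of size $N\ge N_0$, and the coordinates outside $J$, so that the remaining expectation has modulus at least $\eta'$. Under $\sigma$ we have $\Psi_3=1$ and $(x_1,x_4)=(a,b)$, while $(x_2,x_3)$ is $(a,b)$ or $(b,a)$. Up to a factor of modulus $1$, the remaining expectation is thus
\[
\langle f_1\otimes f_4,\ \Pi(f_2\otimes f_3)\rangle,
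\]
where each $f_i$ is obtained from $f$ by fixing the variables outside $J$. We take $f':=f_1$ and $f'':=f_4$.
\end{proof}

The last lemma is a theorem of de Finetti type, proved by the conditioning argument of Brand\~ao and Harrow \cite{BH16}. If $\rho$ is an operator on $\cH^{\otimes N}$, we write $\rho_I$ for its partial trace over the factors outside $I$. Let $\mathcal{S}_r$ be the convex hull of $0$ and of the orthogonal projections onto the unit vectors $\phi_1\otimes\cdots\otimes\phi_r$ of $\cH^{\otimes r}$.

\begin{lemma}\label{definetti}
Fix $r\ge1$, and let $\rho$ be a positive operator on $\cH^{\otimes N}$ of trace at most $1$. The average, over the $r$-element sets $I$, of the trace-norm distance from $\rho_I$ to $\mathcal{S}_r$ tends to $0$ as $N\to\infty$, uniformly in $\rho$.
\end{lemma}

\begin{proof}
We may assume $\tr\rho=1$. Fix positive operators $M_1,\ldots,M_K$ on $\cH$ which add up to the identity and span the space of all operators on $\cH$. Let $Y_1,\ldots,Y_N$ be random variables with joint law
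\[
(\alpha_1,\ldots,\alpha_N)\longmapsto\tr\bigl(\rho\,(M_{\alpha_1}\otimes\cdots\otimes M_{\alpha_N})\bigr).
\]
Let $h_t$ be the average of the conditional entropy $H(Y_{i_{t+1}}\mid Y_{i_1},\ldots,Y_{i_t})$ over all orderings $i_1,\ldots,i_N$ of the coordinates. The $h_t$ are nonincreasing and lie in $[0,\log K]$. Hence there is $t\le N-r$ with
\[
h_t-h_{t+r-1}\le\frac{\log K}{\lfloor N/r\rfloor}.
\]

Take a random ordering, and put $I:=\{i_{t+1},\ldots,i_{t+r}\}$. Given the values $\alpha$ of $Y_{i_1},\ldots,Y_{i_t}$, the law of $(Y_i)_{i\in I}$ is given by the same trace formula for a positive operator $\rho^\alpha$ of trace $1$ on $\cH^{\otimes r}$. This operator is the normalized partial trace of $\rho$ multiplied by the $M_{\alpha_j}$ acting at the places $i_1,\ldots,i_t$. The mean of $\rho^\alpha$ over $\alpha$ is $\rho_I$.

Consider the relative entropy of this conditional law with respect to the product of its marginals. Its mean, over $\alpha$ and the ordering, is $\sum_{j=0}^{r-1}(h_t-h_{t+j})$, which tends to $0$. By Pinsker's inequality the mean $\ell^1$ distance between these two laws tends to $0$ as well. The trace formula is a fixed injective linear map on the operators of $\cH^{\otimes r}$. So the mean distance from $\rho^\alpha$ to the tensor product of its $r$ one-factor partial traces tends to $0$. This tensor product belongs to $\mathcal{S}_r$, and we conclude by convexity.
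\end{proof}

\begin{proof}[Proof of Proposition~\ref{repeat}]
Suppose that $\beta_m\ge\beta>0$ for infinitely many $m$. For such an $m$ there is $G=\EE[\Phi^{\otimes m}g(y)h(z)\mid x]$, with $g,h$ $1$-bounded, such that $\|G\|_1\ge\beta$. Setting $f:=\overline G$, we get
\[
\EE[\Phi^{\otimes m}f(x)g(y)h(z)]=\|G\|_2^2\ge\beta^2.
\]
Lemma~\ref{swap} now gives $\eta'>0$ and, for arbitrarily large $N$, functions $f',f''$ whose conjugates lie in $\cD_N$, such that $\psi:=f'\otimes f''$ satisfies $\langle\Pi\psi,\psi\rangle\ge\eta'^2$.

Fix an even integer $r\ge2$. The operator $(N^{-1}\sum_iW_i)^r$ dominates $\Pi$. It differs by at most $r^2/N$ in norm from the average of the $W_I$ over the $r$-element sets $I$. Let $\rho'$ and $\rho''$ be the operators $\langle\,\cdot\,,f'\rangle f'$ and $\langle\,\cdot\,,f''\rangle f''$, which have trace at most $1$. Since $\langle W_I\psi,\psi\rangle=\tr(\rho'_I\rho''_I)$, we obtain
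\[
\eta'^2\le\EE_I\tr(\rho'_I\rho''_I)+r^2/N.
\]

If $\phi$ is a tensor product of $r$ unit vectors, Lemma~\ref{product} (applied after complex conjugation) gives
\[
\langle\rho'_I\phi,\phi\rangle=\int_{\Sigma^{N-r}}|\langle f'(\,\cdot\,,u),\phi\rangle|^2\,d\pi^{\otimes(N-r)}(u)\le\gamma^{2r},
\]
where $u$ stands for the variables outside $I$. Thus $\tr(\rho'_I\tau)\le\gamma^{2r}$ for every $\tau\in\mathcal{S}_r$. Applying Lemma~\ref{definetti} to $\rho''$ and letting $N\to\infty$, we get $\eta'^2\le\gamma^{2r}$. This is false for large $r$.
\end{proof}

\subsection{The system and its correlation sequence}

We now prove Theorem~\ref{main}. For each type, fix once and for all a prime, a map $F$ as in Lemma~\ref{plane}, and a game as in Proposition~\ref{game}. Choose a sequence of types, indexed by $i\ge1$, in which every type occurs infinitely often. Let $p_i,F_i,\Omega_i,\Phi_i$ be the objects attached to the $i$-th term.

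We give each of these relations its own digit. (Placing a three-term relation at every scale of an adding machine is a device found in \cite{dlR04}.) Set
\[
B_i:=2^i\max\{n:(x,n)\in\Omega_i\},\qquad Q_1:=1,\qquad Q_{i+1}:=B_iQ_i.
\]
For $j\in\ZZ$, let $[j]_i\in\{0,\ldots,B_i-1\}$ be the residue of $\lfloor j/Q_i\rfloor$ modulo $B_i$.

Let $X:=\UU^{\ZZ^2}$, let $T$ and $S$ be the horizontal and vertical shifts, and let $\varphi$ be the coordinate at the origin. For $L\ge1$, the point $w_L\in X$ defined by
\[
w_L(j,j'):=\prod_{i=1}^Le\bigl(F_i([j]_i,[j']_i)/p_i\bigr)
\]
has period $Q_{L+1}$ in both directions. Let $\mu_L$ be the uniform probability on its orbit, and let $\mu$ be a weak-$*$ limit point of $(\mu_L)$. This probability is invariant under $T$ and $S$, and the sequence in the theorem is
\[
a(n)=\int_Xw(0,0)^{-2}\,w(n,0)\,w(0,n)\,d\mu(w).
\]

Given integers $0\le M<M'$, draw independently and uniformly $(x_i,n_i)\in\Omega_i$ for $M<i\le M'$, and put
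\[
\mathbf n:=\sum_{M<i\le M'}n_iQ_i,\qquad Z:=\prod_{M<i\le M'}\Phi_i(x_i,n_i).
\]

\begin{prop}\label{test}
These random variables have the following properties.
\begin{enumerate}
\item For every outcome, $|a(\mathbf n)-Z|\le2^{2-M}$.
\item For every $b\in\cC_T$ and every fixed $M$, we have $\EE[\overline Z\,b(\mathbf n)]\to0$ as $M'\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L\ge M'$, and let $j,j'$ be uniformly distributed modulo $Q_{L+1}$. Outside an event of probability at most $2\sum_{i>M}2^{-i}=2^{1-M}$, we have $[j]_i+n_i<B_i$ and $[j']_i+n_i<B_i$ for all $M<i\le M'$. Adding $\mathbf n$ to $j$ or to $j'$ then produces no carry, and Lemma~\ref{plane} gives
\[
w_L(j,j')^{-2}\,w_L(j+\mathbf n,j')\,w_L(j,j'+\mathbf n)=Z.
\]
Here the unchanged digits contribute the factor $1$. We average over $(j,j')$ and pass to the limit, the integrand defining $a$ being continuous. This proves (1).

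For (2), write $b$ as in \eqref{eq:single}, with $(k,l)$ a type. We may assume that $f,g,h$ are $1$-bounded. By invariance of $\nu$,
\[
b(\mathbf n)=\int f\bigl(R^{\sum x_iQ_i}u\bigr)\,g\bigl(R^{\sum(x_i+kn_i)Q_i}u\bigr)\,h\bigl(R^{\sum(x_i+ln_i)Q_i}u\bigr)\,d\nu(u).
\]
Let $m$ be the number of indices $i\in(M,M']$ of type $(k,l)$. Fix $u$, and fix $(x_i,n_i)$ for all the other indices. The three factors are then $1$-bounded functions of $x$, $y$ and $z$ respectively, in the $m$-fold repetition of the game of type $(k,l)$. Moreover $Z$ equals $\Phi^{\otimes m}$ up to a constant of modulus $1$. Taking complex conjugates and then averaging over what was fixed, we find
\[
\bigl|\EE[\overline Z\,b(\mathbf n)]\bigr|\le\beta_m.
\]
Since $m\to\infty$ with $M'$, Proposition~\ref{repeat} gives (2).
\end{proof}

Property (2) extends to every finite linear combination $b$ of sequences in $\cC_T$. As $\mathbf n\ge Q_{M+1}$, the two properties together yield
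\[
\sup_{n\ge Q_{M+1}}|a(n)-b(n)|\ \ge\ \limsup_{M'\to\infty}\bigl|\EE[\overline Z\,(a(\mathbf n)-b(\mathbf n))]\bigr|\ \ge\ 1-2^{2-M}.
\]
Letting $M\to\infty$ completes the proof of Theorem~\ref{main}.

\section{Comments and questions}

\subsection*{Correlations of sets}

The function $\varphi$ is a uniform limit of $\UU$-valued simple functions. Hence $a$ is a uniform limit of linear combinations of sequences $\mu(A\cap T^{-n}B\cap S^{-n}C)$. At least one of these must lie outside the uniformly closed linear span of $\cC_T$, so the difference between the two classes already shows on indicator functions.

\subsection*{Nilsequences}

Bergelson, Host and Kra \cite{BHK05} proved that the multiple correlations of an ergodic transformation are sums of a nilsequence and of a sequence tending to zero in uniform density. The comparison made in \cite{Fr15} also goes through nilsequences. Bri\"et and Green \cite{BG22} showed that the error term carries real information: working on a sparse set of integers with restricted digits, they found a sequence in $\cC_T$ which is not an approximate integral combination of $2$-step nilsequences. Theorem~\ref{main} is also proved on a set of integers with restricted digits. It shows that a second commuting transformation creates sequences which even their class $\cC_T$ cannot approximate.

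\subsection*{More powers of one transformation?}

One can enlarge $\cC_T$ by allowing any number of terms:
\begin{equation}\label{eq:long}
b(n)=\int\prod_{r=0}^lR^{rn}f_r\,d\nu\qquad(l\ge2).
\end{equation}
If the $f_r$ are $1$-bounded, then $a(n)-b(n)$ still cannot tend to $0$, whatever the value of $l$. Suppose it does, let $i\to\infty$ along the indices of type $(1,l)$, and use the objects $p,D,c$ attached to this type. For each $\lambda$ occurring in the support of $c$, Proposition~\ref{test}(1) shows that the integral of the $1$-bounded function
\[
H_{i,\lambda}:=\prod_{r=0}^lR^{rD\lambda Q_i}f_r
\]
tends to $e(\varepsilon(\lambda)/p)$. Hence $H_{i,\lambda}$ converges in measure to this constant. Let $c^+$ and $c^-$ be the positive and negative parts of $c$. By \eqref{eq:balance}, the two functions
\[
\prod_{j,\lambda}\bigl(R^{DjQ_i}H_{i,\lambda}\bigr)^{c^{+}(j,\lambda)}\quad\text{and}\quad
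\prod_{j,\lambda}\bigl(R^{DjQ_i}H_{i,\lambda}\bigr)^{c^{-}(j,\lambda)}
\]
are equal. By \eqref{eq:unbalance} they have different limits, which is absurd.

We do not know whether the bound on the $f_r$ can be removed when $l\ge3$, because the proof of Proposition~\ref{repeat} is specific to three functions. Is there a sequence in $\cC_{T,S}$ outside the uniformly closed linear span of all the sequences \eqref{eq:long}?

\end{document}
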